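\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\wsum}{w^*\text{-}\sum}

\begin{document}

\title{Octahedral norms and property (X) in $L$-embedded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46B20, 46B26, 46B04, 03E55}
\keywords{Octahedral norms, $L$-embedded spaces, property (X), Mazur's property, measurable cardinals}

\begin{abstract}
We prove that an $L$-embedded Banach space has property (X) of Godefroy and Talagrand if, and only if, it contains no copy of $\ell_1(\kappa)$ with $\kappa$ a real measurable cardinal. This confirms a conjecture of H. Pfitzner, who settled the separable case. The equivalence holds for every space isomorphic to a subspace of an $L$-embedded space, and for these spaces property (X) coincides with Mazur's property and with the Pettis integral property. The proof shows that the failure of (X) forces a transfinite form of octahedrality. We also prove that, for every uncountable $\kappa$, each copy of $\ell_1(\kappa)$ in an $L$-embedded space contains a complemented one.
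\end{abstract}

\maketitle

\section{Introduction.}

A Banach space $X$ has \emph{property} (X) if an element $\xi\in X^{**}$ belongs to $X$ as soon as
$$\xi\Big(\wsum_n f_n\Big)=\sum_n\xi(f_n)$$
for every weakly unconditionally Cauchy series $\sum f_n$ in $X^*$. The property is due to G. Godefroy and M. Talagrand \cite{GT}. It is invariant under isomorphisms, it passes to subspaces, and it implies that $X$ is the unique isometric predual of $X^*$. Many of its classical examples are \emph{$L$-embedded}, that is, $X^{**}=X\oplus_1X_s$ for some subspace $X_s$. This class includes the $L_1$-spaces, the preduals of von Neumann algebras and of JBW$^*$-triples, the space $L_1/H_0^1$ and the duals of $M$-embedded spaces \cite[Chapter IV]{HWW}. The question of whether $L$-embedded spaces have property (X) goes back to \cite{HWW}.

H. Pfitzner \cite{Pf} gave a positive answer for separable spaces. Beyond separability there is a set-theoretic obstruction. As in \cite{Pf}, call a cardinal $\kappa$ \emph{real measurable} if some countably additive probability measure, defined on all subsets of $\kappa$, vanishes on singletons. Such cardinals are uncountable, every cardinal above one of them is again real measurable, and it is consistent with ZFC that there are none. G. A. Edgar showed that $\ell_1(\kappa)$ has (X) exactly when $\kappa$ is not real measurable \cite[Proposition 12]{Ed83}. M. Neufang \cite{Ne} characterized the von Neumann algebras whose preduals have (X), proved that for these preduals (X) is equivalent to Mazur's property, and studied versions of both properties for arbitrary cardinals.

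Pfitzner conjectured that Edgar's example is the only obstruction \cite[Remark 3]{Pf}: an $L$-embedded space should have (X) if it contains no copy of $\ell_1(\kappa)$ with $\kappa$ real measurable, or at least if its density character is not real measurable. As far as we know, both forms of the conjecture have remained open.

Here we prove the stronger form (Theorem \ref{conjecture}). It holds for all spaces isomorphic to subspaces of $L$-embedded spaces, and so does Neufang's equivalence. On the way we show, with no restriction on cardinals, that a functional on the dual of such a space is $w^*$-continuous precisely when it is completely additive (Corollary \ref{complete}). This is an analogue of the classical description of the normal functionals on a von Neumann algebra. Finally, Pfitzner proved in \cite{PfV} that $L$-embedded spaces have Pe\l czy\'nski's property (V$^*$), so that their copies of $\ell_1$ contain complemented copies. We extend this conclusion to $\ell_1(\kappa)$ for all uncountable $\kappa$ (Theorem \ref{complemented}). For $L_1$-spaces, results of this kind go back to H. P. Rosenthal \cite{Ro}.

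Our copies of $\ell_1(\kappa)$ come from octahedrality, whose relation with $\ell_1$ was found by Godefroy \cite{G} and carried over to $\ell_1(\kappa)$, by means of renormings, in \cite{CLL,AMR}. Our way of getting octahedrality resembles the method used by J. Becerra Guerrero, G. L\'opez-P\'erez and A. Rueda Zoca for spaces of operators \cite[Proposition 2.2 and Theorem 2.4]{BLR}. Given finitely many $w^*$-slices of the dual ball, they choose a pair of points in each slice so that a single vector separates all the pairs by almost $2$. We do this for infinitely many slices at once, by arranging that all the pairs have the same difference (Proposition \ref{common}).

The pairs are produced by certain partially defined operators on $X^*$. On finite-dimensional domains, and up to an error, these operators occur in \cite{Pf}, from which we take Lemma \ref{local} and the estimate in Lemma \ref{products}(ii). The errors have to be summable, and this confines the construction of \cite{Pf} to countably many steps. The new point is that a long product of such operators also converges when its \emph{first} factors are deleted one after another. This second limit removes the errors and makes an induction on cardinals possible (Theorem \ref{exact}).

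Let us fix the terminology. The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. We write $B_X$, $S_X$ and $\dens X$ for the closed unit ball, the unit sphere and the density character of $X$, and $A^\perp\subseteq X^*$ for the annihilator of $A\subseteq X$. Subspaces of $X^*$ need not be closed, and $\dim$ means algebraic dimension. Cardinals are identified with initial ordinals. If $X$ is $L$-embedded, $P$ is the projection of $X^{**}$ onto $X$ with kernel $X_s$, and $Q=I-P$.

A family $(f_\gamma)_{\gamma\in\Gamma}$ in $X^*$ is \emph{weakly unconditionally Cauchy} (wuC) if there is $C$ such that $\sum_\gamma|f_\gamma(x)|\le C\|x\|$ for all $x\in X$. Equivalently, all finite sums $\sum\theta_\gamma f_\gamma$ with $|\theta_\gamma|\le1$ have norm at most $C$. In this case the $w^*$-sum of the family exists, and $\sum_\gamma|\xi(f_\gamma)|\le C\|\xi\|$ for $\xi\in X^{**}$. Given an infinite cardinal $\lambda$, we call $\xi\in X^{**}$ \emph{$\lambda$-normal} if
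$$\xi\Big(\wsum_{\gamma\in\Gamma}f_\gamma\Big)=\sum_{\gamma\in\Gamma}\xi(f_\gamma)$$
for every wuC family with $|\Gamma|\le\lambda$. The $\lambda$-normal elements form a subspace containing $X$. They are preserved by second adjoints of operators, because adjoints preserve wuC families and their $w^*$-sums. Property (X) says that every $\aleph_0$-normal element lies in $X$.

The space $X$ has \emph{Mazur's property} if every $w^*$-sequentially continuous $\xi\in X^{**}$ lies in $X$. It has the \emph{Pettis integral property} if every bounded scalarly measurable function from a probability space into $X$ is Pettis integrable.

For an uncountable cardinal $\kappa$, we call the norm of $X$ \emph{sharply $\kappa$-octahedral} if, for every subspace $Y$ with $\dens Y<\kappa$ and every $\varepsilon>0$, there is $v\in B_X$ such that
$$\|y+av\|\ge\|y\|+(1-\varepsilon)|a|\qquad(y\in Y,\ a\in\K).$$
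In contrast with the usual definition of octahedrality, there is no loss in the term $\|y\|$, so the inequality can be iterated. Choosing $v_\alpha$ for the span of $\{v_\beta:\beta<\alpha\}$, we get a family $(v_\alpha)_{\alpha<\kappa}$ in $B_X$ with $\|\sum a_\alpha v_\alpha\|\ge(1-\varepsilon)\sum|a_\alpha|$. Thus a space with such a norm contains a copy of $\ell_1(\kappa)$.

Two standard tools will be needed. The first is the principle of local reflexivity \cite{JRZ}. If $Z$ is a Banach space, $H\subseteq Z^{**}$ is a finite-dimensional subspace, $D\subseteq Z^*$ is finite and $c>1$, then there is a linear map $R:H\to Z$ with $\|R\|\le c$ which fixes $H\cap Z$ pointwise and satisfies $\eta(R\phi)=\phi(\eta)$ for $\phi\in H$ and $\eta\in D$. The second is that, if $K\subseteq X$ is convex and $\eta\in X^{**}$ is in the $w^*$-closure of $K$, then
\begin{equation}\label{separation}
\inf\{\|v\|:v\in K\}\le\|\eta\|.
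\end{equation}
Indeed, if the infimum $r$ is positive, the Hahn--Banach theorem gives $g\in S_{X^*}$ with $\re g\ge r$ on $K$, and then $\re\eta(g)\ge r$.

\section{Main results.}

Let $F$ be a subspace of $X^*$ and $c\ge1$. We call a linear map $T:F\to X^*$ a \emph{$c$-splitting} if
$$\|Tf+g-Tg\|\le c\max\{\|f\|,\|g\|\}\qquad(f,g\in F).$$
In particular $\|T\|\le c$. A $1$-splitting is simply called a \emph{splitting}. The model is multiplication by a characteristic function on $L_\infty(\mu)$, but we do not require that $T(F)\subseteq F$.

The first proposition explains how a splitting yields octahedrality. It resembles the argument from \cite{BLR} described above.

\begin{proposition}\label{common}
Let $Y$ be a subspace of a Banach space $X$ and let $A$ be a dense subset of $S_Y$. For $y\in A$ choose $g_y\in S_{X^*}$ with $g_y(y)=1$, and let $h\in B_{X^*}$. Suppose that $T:F\to A^\perp$ is a splitting whose domain contains $h$ and all the $g_y$. Then
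$$\|y+av\|\ge\|y\|+|a|\big(2\re(Th)(v)-\|v\|\big)$$
for all $y\in Y$, $v\in X$ and $a\in\K$.
\end{proposition}

\begin{proof}
For $y\in A$ put $u_y^\pm=g_y-Tg_y\pm Th$. Then $\|u_y^\pm\|\le1$ and $u_y^\pm(y)=1$. So both functionals lie in every $w^*$-slice of $B_{X^*}$ determined by $y$, and their difference $2Th$ does not depend on $y$. For $t>0$ we get
\begin{align*}
\|ty+v\|\ge\re u_y^+(ty+v)&=t+2\re(Th)(v)+\re u_y^-(v)\\
&\ge t+2\re(Th)(v)-\|v\|.
\end{align*}
By density, this proves the statement for $a=1$ and $y\ne0$. For $y=0$ it holds because $\|Th\|\le1$. The general case follows by homogeneity.
\end{proof}

In an $L$-embedded space there are approximate splittings on every finite-dimensional domain. This is the basic step of the proof in \cite{Pf}.

\begin{lemma}\label{local}
Let $X$ be $L$-embedded, let $F\subseteq X^*$ be a finite-dimensional subspace, let $D\subseteq X^{**}$ be finite and let $c>1$. Then there is a $c$-splitting $T:F\to X^*$ such that
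$$\eta(Tf)=(Q\eta)(f)\qquad(f\in F,\ \eta\in D).$$
In particular, $T$ takes its values in $(D\cap X)^\perp$.
\end{lemma}

\begin{proof}
Regard $F$ as a subspace of $X^{***}$. For $f,g\in F$ and $\eta\in X^{**}$ we have
$$|(Q^*f+P^*g)(\eta)|\le\|f\|\|Q\eta\|+\|g\|\|P\eta\|\le\max\{\|f\|,\|g\|\}\|\eta\|.$$
Let $R:F+Q^*(F)\to X^*$ be given by local reflexivity for $D$ and $c$, and put $Tf=RQ^*f$. Then $Tf+g-Tg=R(Q^*f+P^*g)$, so $T$ is a $c$-splitting. Moreover, $\eta(Tf)=(Q^*f)(\eta)=(Q\eta)(f)$ for $\eta\in D$.
\end{proof}

Next we study products of splittings. Part (ii) below controls the effect of adding factors at the end of a product, and part (iii) that of deleting factors at the beginning.

\begin{lemma}\label{products}
Let $G_0\subseteq G_1\subseteq\dots\subseteq G_n$ be subspaces of $X^*$, let $R_k:G_{k-1}\to G_k$ be a $c_k$-splitting for $1\le k\le n$, and put $c=c_1\cdots c_n$. For $f\in G_0$ and $0\le k\le n$ write
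$$p_k=R_k\cdots R_1f,\qquad q_k=R_n\cdots R_{k+1}f,$$
where $p_0=q_n=f$. Then, for all scalars $\theta_k$ with $|\theta_k|\le1$:
\begin{enumerate}
\item[(i)] $R_n\cdots R_1$ is a $c$-splitting on $G_0$;
\item[(ii)] $\|\sum_{k=1}^n\theta_k(p_{k-1}-p_k)\|\le c\|f\|$;
\item[(iii)] $\|\sum_{k=1}^n\theta_k(q_k-q_{k-1})\|\le c\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $u_0,\dots,u_n\in G_0$, define $z_0=u_0$ and
$$z_k=R_kz_{k-1}+u_k-R_ku_k\in G_k.$$
Then $\|z_k\|\le c_k\max\{\|z_{k-1}\|,\|u_k\|\}$, and so $\|z_n\|\le c\max_k\|u_k\|$. On the other hand,
$$z_n=R_n\cdots R_1u_0+\sum_{k=1}^n\big(R_n\cdots R_{k+1}u_k-R_n\cdots R_ku_k\big).$$
If $u_0=f$ and $u_1=\dots=u_n=g$, the sum telescopes to $g-R_n\cdots R_1g$, and we get (i). The choice $u_0=0$, $u_k=\theta_kf$ gives (iii).

For (ii) we show by induction on $m$ that
$$\Big\|\sum_{k=1}^m\theta_k(p_{k-1}-p_k)+\theta p_m\Big\|\le c_1\cdots c_m\|f\|$$
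whenever $|\theta|,|\theta_k|\le1$. This is clear for $m=0$. For $m\ge1$ put $u=\sum_{k=1}^{m-1}\theta_k(p_{k-1}-p_k)\in G_{m-1}$. The vector to be estimated equals
$$R_m(u+\theta p_{m-1})+(I-R_m)(u+\theta_mp_{m-1}).$$
By the induction hypothesis, $u+\theta p_{m-1}$ and $u+\theta_mp_{m-1}$ have norm at most $c_1\cdots c_{m-1}\|f\|$. Since $R_m$ is a $c_m$-splitting, the estimate follows.
\end{proof}

Estimates of this type give $w^*$-limits that are respected by normal functionals.

\begin{lemma}\label{limits}
Let $\tau$ be a limit ordinal, let $\sigma<\tau$, and let $(f_\alpha)_{\sigma\le\alpha<\tau}$ be a family in $X^*$. Suppose that there is $C$ such that
$$\Big\|\sum_{k=1}^n\theta_k(f_{\beta_k}-f_{\beta_{k-1}})\Big\|\le C$$
whenever $\sigma=\beta_0<\beta_1<\dots<\beta_n<\tau$ and $|\theta_k|\le1$. Then $f_\alpha$ has a $w^*$-limit $f$ as $\alpha\uparrow\tau$, and $\xi(f_\alpha)\to\xi(f)$ for every $|\tau|$-normal $\xi\in X^{**}$.
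\end{lemma}

\begin{proof}
The family is bounded, and for $x\in X$ the function $\alpha\mapsto f_\alpha(x)$ has total variation at most $C\|x\|$. Hence, for each limit ordinal $\beta\in(\sigma,\tau]$, the $w^*$-limit $f_\beta^-$ of $f_\alpha$ as $\alpha\uparrow\beta$ exists. Put $f=f_\tau^-$. For successor ordinals put $f_{\alpha+1}^-=f_\alpha$, and consider the jumps
$$d_\beta=f_\beta-f_\beta^-\qquad(\sigma<\beta<\tau).$$

If $\sigma=\beta_0<\dots<\beta_n<\tau$ and $\beta_{k-1}\le\alpha_k<\beta_k$, then
$$\sum_{k=1}^n|f_{\beta_k}(x)-f_{\alpha_k}(x)|\le C\|x\|.$$
Take for $\alpha_k$ the predecessor of $\beta_k$ if there is one, and let $\alpha_k\uparrow\beta_k$ otherwise. We obtain $\sum_k|d_{\beta_k}(x)|\le C\|x\|$, so the jumps form a wuC family. Moreover,
$$f_\beta^-=f_\sigma+\wsum_{\sigma<\alpha<\beta}d_\alpha\qquad(\sigma<\beta\le\tau).$$
This follows by transfinite induction: the successor step is the identity $f^-_{\beta+1}=f_\beta^-+d_\beta$, and at limit ordinals both sides are the $w^*$-limits of their earlier values.

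If $\xi$ is $|\tau|$-normal, this formula gives
$$\xi(f_\beta)=\xi(f_\sigma)+\sum_{\sigma<\alpha\le\beta}\xi(d_\alpha),\qquad
\xi(f)=\xi(f_\sigma)+\sum_{\sigma<\alpha<\tau}\xi(d_\alpha).$$
The last sum converges absolutely, so $\xi(f_\beta)\to\xi(f)$.
\end{proof}

We can now construct exact splittings on large domains. This is the central step of the paper.

\begin{theorem}\label{exact}
Let $X$ be $L$-embedded, let $\lambda$ be an infinite cardinal and let $s\in X_s$ be $\lambda$-normal. For every subspace $F\subseteq X^*$ with $\dim F\le\lambda$ and every set $A\subseteq X$ with $|A|\le\lambda$, there is a splitting $T:F\to A^\perp$ such that
$$s(Tf)=s(f)\qquad(f\in F).$$
\end{theorem}

\begin{proof}
We argue by induction on $\lambda$. Note that $s$ is $\mu$-normal for every infinite $\mu\le\lambda$. Write $F$ and $A$ as increasing unions of subspaces $F_\alpha$ and sets $A_\alpha$, $\alpha<\lambda$, with $\dim F_\alpha\le|\alpha|$ and $|A_\alpha|\le|\alpha|$. Put $F_\lambda=F$.

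If $\lambda=\aleph_0$, choose numbers $c_n>1$ with $\prod_nc_n\le2$. If $\lambda>\aleph_0$, put $c_\alpha=1$ for all $\alpha<\lambda$. In both cases the numbers
$$c_{\alpha,\beta}=\prod_{\alpha\le\gamma<\beta}c_\gamma\qquad(\alpha\le\beta\le\lambda)$$
are at most $2$, and $c_{\alpha,\lambda}\to1$ as $\alpha\uparrow\lambda$.

\smallskip
\emph{Step 1: transfinite products.} By recursion on $\gamma\le\lambda$ we construct an increasing family of subspaces $G_\gamma\supseteq F_\gamma$ of $X^*$ and linear maps $T_{\alpha,\gamma}:G_\alpha\to G_\gamma$ for $\alpha\le\gamma$. The map $T_{\gamma,\gamma}$ is always the identity, and we require:
\begin{enumerate}
\item[(a)] $\dim G_\gamma$ is finite if $\gamma$ is finite, and at most $|\gamma|$ otherwise;
\item[(b)] $T_{\alpha,\gamma}=T_{\beta,\gamma}T_{\alpha,\beta}$ for $\alpha\le\beta\le\gamma$;
\item[(c)] $T_{\alpha,\gamma}$ is a $c_{\alpha,\gamma}$-splitting;
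\item[(d)] $s(T_{\alpha,\gamma}f)=s(f)$ for $f\in G_\alpha$.
\end{enumerate}
We start with $G_0=\{0\}$.

Suppose that the construction has been carried out up to and including $\gamma<\lambda$. There is a $c_\gamma$-splitting $S_\gamma:G_\gamma\to A_\gamma^\perp$ with $s(S_\gamma f)=s(f)$ for $f\in G_\gamma$. For $\lambda=\aleph_0$ this is Lemma \ref{local} with $D=A_\gamma\cup\{s\}$. For $\lambda>\aleph_0$ it is the induction hypothesis for the cardinal $\max\{|\gamma|,\aleph_0\}<\lambda$. Put
$$G_{\gamma+1}=F_{\gamma+1}+G_\gamma+S_\gamma(G_\gamma),\qquad
T_{\alpha,\gamma+1}=S_\gamma T_{\alpha,\gamma}\quad(\alpha\le\gamma).$$
Conditions (a), (b) and (d) are immediate, and (c) follows from Lemma \ref{products}(i).

Now let $\tau\le\lambda$ be a limit ordinal and suppose that the construction has been carried out below $\tau$. Fix $\alpha<\tau$ and $f\in G_\alpha$. Given $\alpha=\beta_0<\dots<\beta_n<\tau$, apply Lemma \ref{products}(ii) to the maps $R_k=T_{\beta_{k-1},\beta_k}$. By (b), $p_k=T_{\alpha,\beta_k}f$. Therefore the family $(T_{\alpha,\gamma}f)_{\alpha\le\gamma<\tau}$ satisfies the hypothesis of Lemma \ref{limits} with $C=2\|f\|$, and we may define
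$$T_{\alpha,\tau}f=w^*\text{-}\lim_{\gamma\uparrow\tau}T_{\alpha,\gamma}f.$$
Let $G_\tau$ be the linear span of $F_\tau$ and of all the spaces $G_\alpha$ and $T_{\alpha,\tau}(G_\alpha)$ with $\alpha<\tau$. Then (a) holds. Condition (c) follows from the $w^*$-lower semicontinuity of the norm. Condition (d) follows from Lemma \ref{limits}, because $s$ is $|\tau|$-normal. As for (b), if $\alpha\le\beta<\tau$ and $f\in G_\alpha$, then $T_{\alpha,\beta}f$ is a fixed element of $G_\beta$, so
$$T_{\alpha,\tau}f=w^*\text{-}\lim_{\gamma\uparrow\tau}T_{\beta,\gamma}(T_{\alpha,\beta}f)=T_{\beta,\tau}T_{\alpha,\beta}f.$$
This completes the recursion.

Each $x\in A$ belongs to $A_\gamma$ for all large $\gamma<\lambda$, and $T_{\alpha,\gamma+1}$ takes its values in $A_\gamma^\perp$ whenever $\alpha\le\gamma$. Successor ordinals are cofinal in $\lambda$, so
\begin{equation}\label{annihilate}
T_{\alpha,\lambda}(G_\alpha)\subseteq A^\perp\qquad(\alpha<\lambda).
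\end{equation}

\smallskip
\emph{Step 2: deleting the first factors.} Let $f\in F$ and choose $\sigma<\lambda$ with $f\in G_\sigma$. Given $\sigma=\beta_0<\dots<\beta_n<\lambda$, put $\beta_{n+1}=\lambda$. Apply Lemma \ref{products}(iii) to the $n+1$ maps $R_k=T_{\beta_{k-1},\beta_k}$, with $\theta_{n+1}=0$. By (b), $q_k=T_{\beta_k,\lambda}f$, and hence
$$\Big\|\sum_{k=1}^n\theta_k\big(T_{\beta_k,\lambda}f-T_{\beta_{k-1},\lambda}f\big)\Big\|\le2\|f\|\qquad(|\theta_k|\le1).$$
By Lemma \ref{limits} and (d), the limit
$$Tf=w^*\text{-}\lim_{\alpha\uparrow\lambda}T_{\alpha,\lambda}f$$
exists and satisfies $s(Tf)=s(f)$. It does not depend on $\sigma$. The map $T$ is linear on $F$, and by (\ref{annihilate}) it takes its values in $A^\perp$. Finally, for $f,g\in F$, condition (c) and the fact that $c_{\alpha,\lambda}\to1$ give
$$\|Tf+g-Tg\|\le\liminf_{\alpha\uparrow\lambda}\|T_{\alpha,\lambda}f+g-T_{\alpha,\lambda}g\|\le\max\{\|f\|,\|g\|\}.$$
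So $T$ is a splitting.
\end{proof}

Together with Proposition \ref{common}, this gives a sufficient condition for transfinite octahedrality.

\begin{theorem}\label{octahedral}
Let $W$ be a closed subspace of an $L$-embedded space $X$ and let $\kappa$ be an uncountable cardinal. Suppose that some $\xi\in W^{**}\setminus W$ is $\lambda$-normal for every infinite $\lambda<\kappa$. Then the norm of $W$ is sharply $\kappa$-octahedral. In particular, $W$ contains a copy of $\ell_1(\kappa)$.
\end{theorem}

\begin{proof}
Identify $W^{**}$ with the $w^*$-closure of $W$ in $X^{**}$. This closure meets $X$ in $W$, so $\xi\notin X$. Write $\xi=x+s$ with $x\in X$ and $s\in X_s$. After scaling we may assume that $\|s\|=1$. The element $s$ is $\lambda$-normal for every infinite $\lambda<\kappa$, and it lies in the $w^*$-closure of $W-x$.

Fix $0<\delta<1/5$. We claim that, for every subspace $Y$ of $X$ with $\dens Y<\kappa$, there is $v\in W-x$ with $\|v\|<1+\delta$ and
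\begin{equation}\label{translate}
\|y+av\|\ge\|y\|+(1-5\delta)|a|\qquad(y\in Y,\ a\in\K).
\end{equation}
Put $\lambda=\max\{\dens Y,\aleph_0\}<\kappa$. Take a dense set $A\subseteq S_Y$ with $|A|\le\lambda$, functionals $g_y$ as in Proposition \ref{common}, and $h\in B_{X^*}$ with $\re s(h)>1-\delta$. Let $F$ be the span of $h$ and the $g_y$. Theorem \ref{exact} provides a splitting $T:F\to A^\perp$ with $s(Th)=s(h)$. Hence $s$ is in the $w^*$-closure of the convex set
$$K=\{v\in W-x:\ \re(Th)(v)>1-2\delta\}.$$
By (\ref{separation}) there is $v\in K$ with $\|v\|<1+\delta$. Then $2\re(Th)(v)-\|v\|>1-5\delta$, and Proposition \ref{common} gives (\ref{translate}).

Now let $Y$ be a subspace of $W$ with $\dens Y<\kappa$. Apply the claim to $Y$ to get $v_1$, and then to $Y+\K v_1$ to get $v_2$. For $y\in Y$ and $a\in\K$,
$$\|y+a(v_1-v_2)\|\ge\|y+av_1\|+(1-5\delta)|a|\ge\|y\|+2(1-5\delta)|a|.$$
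The vector $w=(v_1-v_2)/(2+2\delta)$ belongs to $B_W$ and satisfies
$$\|y+aw\|\ge\|y\|+\frac{1-5\delta}{1+\delta}\,|a|.$$
Since $\delta$ can be taken arbitrarily small, the proof is complete.
\end{proof}

A first consequence is the description of $w^*$-continuity by complete additivity.

\begin{corollary}\label{complete}
Let $W$ be a Banach space isomorphic to a subspace of an $L$-embedded space, and let $\lambda$ be an infinite cardinal. If $W$ contains no copy of $\ell_1(\lambda^+)$, for instance if $\dens W\le\lambda$, then every $\lambda$-normal element of $W^{**}$ lies in $W$. In particular, $\xi\in W^{**}$ lies in $W$ if, and only if,
$$\xi\Big(\wsum_{\gamma\in\Gamma}f_\gamma\Big)=\sum_{\gamma\in\Gamma}\xi(f_\gamma)$$
for all wuC families in $W^*$.
\end{corollary}

\begin{proof}
Normality is invariant under isomorphisms, so Theorem \ref{octahedral} applies with $\kappa=\lambda^+$.
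\end{proof}

Measurable cardinals enter only when we pass from series to families. The next lemma is the standard argument behind Edgar's result for $\ell_1(\kappa)$; compare \cite{Ed83,Ne}.

\begin{lemma}\label{measure}
Let $W$ be a Banach space and let $\xi\in W^{**}$ be $\aleph_0$-normal. Then $\xi$ is $\lambda$-normal for every infinite cardinal $\lambda$ which is not real measurable.
\end{lemma}

\begin{proof}
Let $(f_\gamma)_{\gamma<\lambda}$ be wuC with constant $C$; smaller families can be completed with zeros. For $B\subseteq\lambda$ put
$$f_B=\wsum_{\gamma\in B}f_\gamma,\qquad\nu(B)=\xi(f_B)-\sum_{\gamma\in B}\xi(f_\gamma).$$
If $B$ is the union of disjoint sets $B_n$, $n\in\mathbb N$, then $\sum_n|f_{B_n}(w)|\le C\|w\|$ for $w\in W$, and $f_B$ is the $w^*$-sum of the $f_{B_n}$. Hence $\xi(f_B)=\sum_n\xi(f_{B_n})$, and $\nu$ is a countably additive scalar measure. Its variation is a finite measure on all subsets of $\lambda$ which vanishes on singletons, so it is zero. Thus $\nu(\lambda)=0$, as required.
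\end{proof}

We arrive at the main result. The implication (iv)$\Rightarrow$(i), for $L$-embedded $W$, is Pfitzner's conjecture. The other implications are known and hold in every Banach space (see \cite{Ed79,Ed83}); we include their short proofs.

\begin{theorem}\label{conjecture}
Let $W$ be a Banach space isomorphic to a subspace of an $L$-embedded space. The following are equivalent:
\begin{enumerate}
\item[(i)] $W$ has property {\rm(X)}.
\item[(ii)] $W$ has Mazur's property.
\item[(iii)] $W$ has the Pettis integral property.
\item[(iv)] $W$ contains no copy of $\ell_1(\kappa)$ with $\kappa$ real measurable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). A $w^*$-sequentially continuous element of $W^{**}$ is $\aleph_0$-normal.

(ii)$\Rightarrow$(iii). Let $\varphi$ be a bounded scalarly measurable function from a probability space $(\Omega,\Sigma,\mu)$ into $W$, and let $B\in\Sigma$. By dominated convergence, the functional $f\mapsto\int_Bf\circ\varphi\,d\mu$ is $w^*$-sequentially continuous on $W^*$. So it belongs to $W$.

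(iii)$\Rightarrow$(iv). Suppose that $(w_\alpha)_{\alpha<\kappa}$ is equivalent to the unit vector basis of $\ell_1(\kappa)$, and that $\mu$ is a probability measure on all subsets of $\kappa$ vanishing on singletons. The function $\alpha\mapsto w_\alpha$ is bounded and scalarly measurable. By the Hahn--Banach theorem, its Pettis integral would be an element $\sum a_\alpha w_\alpha$ of the closed span of the family, with $a_\alpha=\mu(\{\alpha\})=0$ for all $\alpha$ and $\sum a_\alpha=\mu(\kappa)=1$. This is impossible.

(iv)$\Rightarrow$(i). We may assume that $W$ is a closed subspace of an $L$-embedded space. Suppose that $\xi\in W^{**}\setminus W$ is $\aleph_0$-normal. By Corollary \ref{complete}, $\xi$ fails to be $\lambda$-normal for some $\lambda$. By Lemma \ref{measure}, this $\lambda$ is real measurable. Hence there is a least real measurable cardinal $\kappa$, and it is uncountable. By Lemma \ref{measure} again, $\xi$ is $\lambda$-normal for all infinite $\lambda<\kappa$. Theorem \ref{octahedral} now shows that $W$ contains a copy of $\ell_1(\kappa)$, contrary to (iv).
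\end{proof}

A space containing $\ell_1(\kappa)$ has density character at least $\kappa$, and $\ell_1(\kappa)$ is itself $L$-embedded. So we also obtain the second form of the conjecture, and the exact status of the question for the whole class.

\begin{corollary}
Every $L$-embedded space whose density character is not real measurable has property {\rm(X)}. All $L$-embedded spaces have property {\rm(X)} if, and only if, there is no real measurable cardinal.
\end{corollary}

Our last goal is to show that the octahedrality used above is also necessary for the presence of $\ell_1(\kappa)$, and that the copies can be chosen complemented. Here $\kappa$ is an arbitrary uncountable cardinal. In contrast with \cite{CLL,AMR}, which deal with general Banach spaces, no renorming is involved.

\begin{theorem}\label{complemented}
Let $W$ be a closed subspace of an $L$-embedded space $X$ and let $\kappa$ be an uncountable cardinal. The following are equivalent:
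\begin{enumerate}
\item[(i)] $W$ contains a copy of $\ell_1(\kappa)$.
\item[(ii)] The norm of $W$ is sharply $\kappa$-octahedral.
\item[(iii)] For every $\varepsilon>0$, some subspace of $W$ is $(1+\varepsilon)$-isomorphic to $\ell_1(\kappa)$ and $(1+\varepsilon)$-complemented in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (ii) and (iii) implies (i). Assume (i) and fix $0<\delta<1/6$.

We begin with the blocking argument of R. C. James \cite{Ja}. Let $(w_\gamma)_{\gamma<\kappa}$ in $W$ be equivalent to the unit vector basis of $\ell_1(\kappa)$. By a block we mean a finite sum $\sum a_\gamma w_\gamma$ with $\sum|a_\gamma|=1$. For $B\subseteq\kappa$ with $|B|<\kappa$, let $m(B)$ be the infimum of the norms of the blocks supported outside $B$. The supremum $m$ of these numbers is finite and positive. Put $\rho=\sqrt{1-\delta}$ and choose $B_0$ with $m(B_0)>\rho m$. Recursively choose blocks $b_\alpha$, $\alpha<\kappa$, with $\|b_\alpha\|<m/\rho$, whose supports are disjoint from each other and from $B_0$. This is possible because fewer than $\kappa$ indices are excluded at each stage. The vectors $e_\alpha=\rho b_\alpha/m$ lie in $B_W$ and satisfy
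\begin{equation}\label{james}
\Big\|\sum a_\alpha e_\alpha\Big\|\ge(1-\delta)\sum|a_\alpha|.
\end{equation}
By the Hahn--Banach theorem there is $h\in B_{X^*}$ with $h(e_\alpha)=1-\delta$ for all $\alpha$.

Let $\xi\in X^{**}$ be a $w^*$-cluster point of a sequence $(e_{\alpha_n})$ with distinct indices. Then $\|Q\xi\|\ge1-\delta$; compare \cite[Lemma 5]{KPS}. To see this, let $r>\|Q\xi\|$. For every $N$, the element $Q\xi$ is in the $w^*$-closure of $\operatorname{co}\{e_{\alpha_n}:n\ge N\}-P\xi$. By (\ref{separation}) there are two disjointly supported convex combinations of the $e_{\alpha_n}$ at distance less than $r$ from $P\xi$, and (\ref{james}) gives $2(1-\delta)<2r$. As $\|P\xi\|+\|Q\xi\|\le1$, we deduce that $\|P\xi\|\le\delta$, and so
\begin{equation}\label{cluster}
\re(Q\xi)(h)\ge1-2\delta.
\end{equation}

\smallskip
\emph{Claim.} If $F\subseteq X^*$ is a subspace containing $h$ with $\dim F<\kappa$, and $A\subseteq X$ satisfies $|A|<\kappa$, then there are $\alpha<\kappa$ and a splitting $T:F\to A^\perp$ with $\re(Th)(e_\alpha)\ge1-3\delta$.

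\smallskip
Fix an algebraic basis of $F$ containing $h$. Let $J$ be the set of triples $j=(F_j,A_j,n_j)$, where $F_j$ is spanned by a finite part of the basis containing $h$, the set $A_j\subseteq A$ is finite, and $n_j$ is a positive integer. The set $J$ is directed in the natural way, and $|J|<\kappa$. Say that $\alpha$ is good for $j$ if there is a $(1+1/n_j)$-splitting $T_j:F_j\to A_j^\perp$ with $\re(T_jh)(e_\alpha)>1-3\delta$.

For a given $j$, only finitely many indices fail to be good. Otherwise, take a sequence $(\alpha_n)$ of distinct such indices and a $w^*$-cluster point $\xi$ of $(e_{\alpha_n})$. Lemma \ref{local} with $D=A_j\cup\{\xi\}$, together with (\ref{cluster}), gives a $(1+1/n_j)$-splitting $T_j:F_j\to A_j^\perp$ with $\re\xi(T_jh)\ge1-2\delta$. Then some $\alpha_n$ is good for $j$, a contradiction.

Consequently there is one $\alpha<\kappa$ which is good for every $j\in J$. Choose corresponding maps $T_j$ and an ultrafilter on $J$ containing all the sets $\{j:j\ge j_0\}$. For $f\in F$, the functional $T_jf$ is eventually defined and has norm at most $2\|f\|$. Let $Tf$ be its $w^*$-limit along the ultrafilter. Then $T$ is linear, it takes its values in $A^\perp$, and $\re(Th)(e_\alpha)\ge1-3\delta$. It is a splitting by the $w^*$-lower semicontinuity of the norm. This proves the Claim.

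\smallskip
Let $Y$ be a subspace of $W$ with $\dens Y<\kappa$. Take $A$ and $g_y$ as in Proposition \ref{common}, with $|A|<\kappa$, and apply the Claim to the span of $h$ and the $g_y$. We get an index $\alpha$ with
$$\|y+ae_\alpha\|\ge\|y\|+(1-6\delta)|a|\qquad(y\in Y,\ a\in\K).$$
As $\delta$ is arbitrarily small, (ii) holds.

For (iii), we choose vectors $v_\gamma\in B_W$, $\gamma<\kappa$, recursively so that the following holds for every $\beta\le\kappa$: there are functionals $f_\gamma\in X^*$, $\gamma<\beta$, which may depend on $\beta$, such that
\begin{equation}\label{family}
\sum_{\gamma<\beta}|f_\gamma(x)|\le\|x\|\quad(x\in X),\qquad
\re f_\gamma(v_\gamma)\ge1-3\delta\quad(\gamma<\beta).
\end{equation}
For $\beta=0$ there is nothing to do. Let $\beta$ be a limit ordinal. For $\beta'<\beta$, consider the elements of the compact space $(B_{X^*},w^*)^\beta$ whose coordinates below $\beta'$ satisfy (\ref{family}) for $\beta'$. These sets are closed, nonempty and decreasing in $\beta'$. Any point of their intersection satisfies (\ref{family}) for $\beta$.

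Suppose now that (\ref{family}) holds for some $\beta<\kappa$. Apply the Claim to the span of $h$ and the $f_\gamma$, and to $A=\{v_\gamma:\gamma<\beta\}$. With the resulting $\alpha$ and $T$, put
$$v_\beta=e_\alpha,\qquad f'_\beta=Th,\qquad f'_\gamma=f_\gamma-Tf_\gamma\quad(\gamma<\beta).$$
Then $f'_\gamma(v_\gamma)=f_\gamma(v_\gamma)$ for $\gamma<\beta$, and $\re f'_\beta(v_\beta)\ge1-3\delta$. For finitely supported scalars with $|\theta_\gamma|\le1$ we have
$$\Big\|\sum_{\gamma\le\beta}\theta_\gamma f'_\gamma\Big\|
=\Big\|T(\theta_\beta h)+(I-T)\sum_{\gamma<\beta}\theta_\gamma f_\gamma\Big\|\le1.$$
So the $f'_\gamma$ satisfy (\ref{family}) for $\beta+1$, and the recursion is complete.

Take functionals as in (\ref{family}) for $\beta=\kappa$. Multiplying them by scalars of modulus one, we may assume that $f_\gamma(v_\gamma)\in[1-3\delta,1]$. Define operators of norm at most one by
$$U:X\to\ell_1(\kappa),\quad Ux=(f_\gamma(x))_\gamma,\qquad
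V:\ell_1(\kappa)\to W,\quad Va=\sum_\gamma a_\gamma v_\gamma.$$
The distance from $Uv_\gamma$ to the $\gamma$-th unit vector is at most $2(1-f_\gamma(v_\gamma))\le6\delta$. Hence $\|UV-I\|\le6\delta$, so $UV$ is invertible and $\|(UV)^{-1}\|\le(1-6\delta)^{-1}$. It follows that $(1-6\delta)\|a\|\le\|Va\|\le\|a\|$ for all $a\in\ell_1(\kappa)$. Moreover, $V(UV)^{-1}U$ is a projection of $X$ onto the range of $V$, of norm at most $(1-6\delta)^{-1}$. This gives (iii).
\end{proof}

Combining Theorems \ref{conjecture} and \ref{complemented}, we see that the isomorphic property (X) can be read off from the given norm.

\begin{corollary}
For a closed subspace $W$ of an $L$-embedded space, the following are equivalent:
\begin{enumerate}
\item[(i)] $W$ fails property {\rm(X)}.
\item[(ii)] The norm of $W$ is sharply $\kappa$-octahedral for some real measurable cardinal $\kappa$.
\item[(iii)] $W$ contains a complemented copy of $\ell_1(\kappa)$ for some real measurable cardinal $\kappa$.
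\end{enumerate}
\end{corollary}

\end{document}
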